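\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{asser}[theorem]{Assertion}
\numberwithin{equation}{section}
\newcommand{\HH}{\mathbb H}
\newcommand{\II}{\mathbb I}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\mc}{\mathcal}
\newcommand{\moins}{\mathbf{-1}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\plus}{\mathbf{+1}}
\newcommand{\capa}{\mathrm{cap}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\head}[1]{\smallskip\noindent{\bf #1}}

\begin{document}

\title[The Blume--Capel model in all volumes]{Metastability of the
Blume--Capel model with zero chemical potential on tori of all sizes
and in infinite volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the low-temperature Metropolis dynamics of the planar
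Blume--Capel model with zero chemical potential and field $0<h<1$.
Direct flips between $-1$ and $+1$ are allowed, so the dynamics is not
attractive. We prove that, in the Eyring--Kramers time-scale, the
magnetization behaves as a three-state Markov chain on all tori up to a
critical length, which we find up to powers of $\beta$. On larger tori
and on $\Z^2$ the relaxation time is $e^{(\Gamma+2-h)\beta/3}$, again up
to powers of $\beta$, where $\Gamma$ is the energy of the critical droplet.
\end{abstract}

\maketitle

\section{Introduction}

In the Blume--Capel model every site of a square lattice carries a spin
with values in $\{-1,0,1\}$. Let $\Lambda_L=(\Z/L\Z)^2$,
$\Lambda_\infty=\Z^2$ and $\Omega_L=\{-1,0,1\}^{\Lambda_L}$. With zero
chemical potential and magnetic field $h$, the energy is
\[
\HH(\sigma)=\II(\sigma)-h\sum_x\sigma(x),\qquad
\II(\sigma)=\sum_{\{x,y\}}(\sigma(x)-\sigma(y))^2 ,
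\]
where $\{x,y\}$ runs over nearest-neighbor bonds. A \emph{move}
$\sigma\to\sigma'$ gives one spin either of its two other values. In the
Metropolis dynamics $\sigma_t$ it occurs at rate
\[
R(\sigma,\sigma')=\exp\{-\beta[\HH(\sigma')-\HH(\sigma)]_+\}.
\]
For $L<\infty$ these rates are reversible for the Gibbs measure
$\mu\propto e^{-\beta\HH}$. We write $\moins,\zero,\plus$ for the constant
configurations. Throughout, $0<h<1$, $2/h$ is not an integer, and
$n_0=\lfloor2/h\rfloor\ge2$.

Landim, Lemire and Mourragui \cite{llm} proved that, as
$\beta\to\infty$, the speeded-up process converges to the Markov chain
$-1\to0\to1$ with unit rates, provided that
\begin{equation}\label{old}
L=o(e^{\lambda\beta}),\qquad
\lambda=\min\{h,\ (n_0+1)h-2,\ (2-h)/4\}.
\end{equation}
They left the infinite volume as an open question.

We obtain a three-state Markovian limit, in the same time-scale, up to a
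length whose exponent is optimal. This exponent is about $4/(3h)$ for
small $h$, whereas $\lambda\le h$. We also determine the relaxation time
on all larger tori and on $\Z^2$. One feature of \cite{llm} is not
extended: outside \eqref{old} we do not compute the probability that the
limit chain jumps directly from $-1$ to $1$.

The main obstacle is the lack of attractivity. A $-1$ surrounded by
zeros becomes $+1$ at rate one, while a $0$ in the same position does so
at rate $e^{-(4-h)\beta}$. Monotone couplings are therefore unavailable.
We use three tools in their place. Bootstrap percolation shows that
large droplets are never destroyed. An energy balance bounds their speed.
Entropy production controls the environment in which they are born and
the debris they leave behind.

The model was studied in fixed volume in \cite{co,cn,ll,cns}. Manzo and
Olivieri \cite{mo} treated the infinite volume with non-zero chemical
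potential and without flips between $-1$ and $+1$. The picture of
nucleation and growth, and the form of the exponent, are due to
Dehghanpour and Schonmann \cite{ds} for the Ising model. See \cite{cm} for
higher dimensions and \cite{bgmrs} for sharp results on an irreversible
model. For the Ising model, the mean nucleation time in large volumes was
computed in \cite{bhs}. Other ideas that we borrow are credited where they
are used.

\section{Notation and Results}

Let
\[
\Gamma=4(n_0+1)-h[n_0(n_0+1)+1],\qquad
\nu=\frac{4(2n_0+1)}3\,e^{-\Gamma\beta},\qquad \rho=e^{-(2-h)\beta}.
\]
Here $\nu$ is the nucleation rate per site, and $\rho$ is the rate at
which a spin is attached to a flat interface. Put
\[
\theta=\frac1{\nu L^2},\qquad T=(\nu\rho)^{-1/3},\qquad L_c=\rho^{1/2}T .
\]
Thus $\theta$ is asymptotic to the time-scale of \cite{llm}, and
$\theta/T=(L_c/L)^2$. Since $n_0$ maximizes $4(n+1)-h[n(n+1)+1]$ over the
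integers, $\Gamma\ge12-7h$. As $h<1$, there is $c>0$ such that, for large
$\beta$,
\begin{equation}\label{room}
\rho^2\,T\ge e^{c\beta}.
\end{equation}

\head{Metastability.}
On large tori isolated excitations are always present. We therefore
observe single spins, or the magnetization, instead of the whole
configuration.

\begin{theorem}\label{t1}
There is $C_0=C_0(h)$ with the following property. Assume that
$\beta^8\le L\le\beta^{-C_0}L_c$. Then there are numbers
$p_\beta\in[0,1]$ and a $\{-1,0,1\}$-valued process $Y_\beta$, a function
of the trajectory, such that, starting from $\moins$ or from $\zero$:
\begin{itemize}
\item[(a)] for each $u\ge0$,
$\max_x\PP[\sigma_{u\theta}(x)\ne Y_\beta(u)]\to0$, and hence
$L^{-2}\sum_x\sigma_{u\theta}(x)-Y_\beta(u)\to0$ in probability;
\item[(b)] the finite-dimensional distributions of $Y_\beta$ differ by
$o(1)$ from those of the Markov chain whose only non-zero rates are
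\[
r(-1,0)=1-p_\beta,\qquad r(-1,1)=p_\beta,\qquad r(0,1)=1 .
\]
\end{itemize}
\end{theorem}

In particular, the lifetimes of the phases $-1$ and $0$ are both
asymptotically exponential with mean $\theta$. Tori with $L\to\infty$ and
$L<\beta^8$ are covered by \cite{llm}.

\head{Arbitrary volumes.}
Let $t_*=\max\{\theta,T\}$, with $\theta=0$ if $L=\infty$.

\begin{theorem}\label{t2}
There is $C_0=C_0(h)$ such that, uniformly in $\beta^8\le L\le\infty$,
\[
\inf_{t\le\beta^{-C_0}t_*}\PP_{\moins}[\sigma_t(0)=-1]\to1,\qquad
\inf_{t\ge\beta^{C_0}t_*}\PP_{\moins}[\sigma_t(0)=+1]\to1 .
\]
\end{theorem}

On $\Z^2$ the relaxation time is thus
$\beta^{O(1)}e^{(\Gamma+2-h)\beta/3}$. If $L\ge\beta^{C_0}L_c$, nothing
happens in the time-scale $\theta$. So the range of Theorem \ref{t1} is
optimal up to powers of $\beta$.

\head{What is not proved.}
By \cite{llm}, $p_\beta\to0$ under \eqref{old}. We do not determine
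$p_\beta$ beyond that range, nor whether the phase $0$ is observed on
$\Z^2$. We expect that $p_\beta$ does not vanish once $L\gg\rho^{-1/2}$.
The heuristic reason is that colliding facets enclose holes of $-1$'s. A
collapsing hole may leave a diagonal of isolated $-1$'s, which can all flip
to $+1$ and span a supercritical square.

\head{Conventions.}
Constants $C,c>0$ depend only on $h$ and may change from line to line.
Distances are in the supremum norm, and integer parts are omitted. An event
is \emph{negligible} if its probability is $O(e^{-M\beta})$ for every $M$,
uniformly in $L$ and in the initial state. Its complement then holds
\emph{w.o.p.} Unions of $e^{O(\beta)}$ negligible events are negligible.
Fix $(n_0-1)h<\gamma<2-h$ and set
\[
d=\beta^3,\quad b=\beta^5,\quad r=\beta^7,\qquad
t_0=\beta^{15},\quad t_1=e^{\gamma\beta},\quad t_2=\beta^{10}/\rho .
\]
For a square $Q$, let $Q^+$ be $Q$ enlarged by one site in each direction.
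We call $Q$ \emph{filled at level} $a\in\{0,1\}$ if $\sigma\ge a$ on $Q$
and $\sigma\ge a-1$ on $Q^+$. A \emph{$b$-square} is a square of side $b$.
A \emph{cell} is a set $Q\times[kt_2,(k+1)t_2)$, with $Q$ a square of side
$r$.

For fixed $\beta$ and $t$, the law of $\sigma_t(0)$ on $\Z^2$ is the limit
of its laws on tori. Our estimates are uniform in $L$, so from now on
$\beta^8\le L<\infty$.

\smallskip
Section \ref{s3} collects estimates on energy and entropy. Section
\ref{s4} treats nucleation. Sections \ref{s5} and \ref{s6} bound the speed
of droplets from below and from above, and Section \ref{s7} proves Theorem
\ref{t2}. Section \ref{s8} deals with the debris left in the phase $0$, and
Section \ref{s9} proves Theorem \ref{t1}.

\section{Energy and entropy}\label{s3}

\head{Graphical construction.}
Attach a rate-one Poisson clock to each site and each spin value. Give each
ring an independent label $u$ with $\PP[u>z]=e^{-\beta z}$. The ring imposes
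its value if this raises $\HH$ by at most $u$. We call it a \emph{mark} if
$u\ge h$, a \emph{strong mark} if $u\ge2-h$, and a \emph{seed} if $u\ge4-h$.

If $S$ is the sum of the four neighboring spins, then
\begin{equation}\label{tab}
\begin{array}{c|ccc}
&-1\to0&0\to1&-1\to1\\ \hline
\Delta\II&-4-2S&4-2S&-4S\\
\Delta\HH&-4-2S-h&4-2S-h&-4S-2h
\end{array}
\end{equation}
So $|\Delta\HH|\ge h$ for every move. Raising $\HH$ needs a mark, raising
$\II$ needs a strong mark, and changing a spin equal to its four neighbors
needs a seed. A move is \emph{downhill} if it lowers $\HH$, and
\emph{dissipative} if it lowers $\II$. Dissipative moves are downhill. We
use two simple facts.
\begin{itemize}
\item[(B)] Call a bond with spins $+1$ and $-1$ a \emph{$\pm$ bond}. By
\eqref{tab}, either setting one of its ends to $0$ is dissipative, or each
end agrees with its three other neighbors. In the second case the two
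adjacent parallel bonds are also $\pm$ bonds.
\item[(F)] For $t\ge\beta^2$, w.o.p.\ no nearest-neighbor path of $40t$
steps from a given site has rings at increasing times within a given
interval of length $t$. Indeed, the expected number of such paths with $n$
steps is at most $(12t)^n/n!$.
\end{itemize}

\head{Stable configurations.}
A site is \emph{stable} if no move at it is downhill. The \emph{closure} of
a set is obtained by repeatedly adding sites with at least two neighbors in
it. The closure of $k$ sites of $\Z^2$ is a union of rectangles of total
semi-perimeter at most $2k$.

\begin{lemma}\label{stable}
In a stable region, at distance more than two from its complement, no $+1$
is at distance one from a $-1$. Moreover, for $a\in\{0,1\}$, a site with
spin less than $a$ has at most one neighbor with spin at least $a$.
\end{lemma}

\begin{proof}
A stable $-1$ has $S\le-3$, so it has no neighbor $+1$ and at most one
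neighbor $0$. If it were diagonal to a $+1$, their two common neighbors
would be $0$, which is impossible. A $0$ with two neighbors $+1$ therefore
has no neighbor $-1$. It has $S\ge2$ and is not stable.
\end{proof}

The row moves in the next proof are the classical ones of \cite{ns,co}.

\begin{lemma}\label{land}
There is $C_1$ with the following property. If $\sigma(x)$ differs from a
neighboring spin, there is a path of at most $C_1$ moves, within distance
$C_1$ of $x$, along which $\HH\le\HH(\sigma)+2-h$ and at whose end
$\HH\le\HH(\sigma)-2$.
\end{lemma}

\begin{proof}
We first find a step which lowers $\HH$ by at least $c$ with barrier at
most $2-h$. A downhill move within distance $n_0+7$ of $x$ is such a step.
If there is none, Lemma \ref{stable} applies. By symmetry we may assume that
$\sigma(x)=a+1$ and $\sigma(x+e_2)=a$. Let $J\ni x$ be the maximal
horizontal segment with spins at least $a+1$, truncated to $n_0+1$ sites if
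it is longer. By Lemma \ref{stable}, $\sigma=a+1$ on $J$ and $\sigma=a$ on
$J+e_2$.

\emph{Long side: $|J|=n_0+1$.} Raise the spins of $J+e_2$ by one, from left
to right. The first move costs at most $2-h$ and the others at most $-h$,
for a total of at most $2-(n_0+1)h<0$. This computation can fail only if
$a=0$ and $J+2e_2$ contains a $-1$. In that case all of $J+2e_2$ is $-1$,
and we raise that row instead.

\emph{Short side: $|J|\le n_0$.} Lower the spins of $J$ by one, from left
to right. Each move costs at most $h$, and the last at most $h-2$. The
barrier is at most $(n_0-1)h$ and the total at most $n_0h-2<0$. This can
fail only if $a=-1$ and $J-e_2$ contains a $+1$. In that case the maximal
segment of $+1$'s through it lies under $J$, and we lower that segment
instead.

If the last modified site now agrees with its four neighbors, the last move
lowered $\HH$ by at least $4-h$, and we are done. Otherwise repeat the step
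at that site. At most $2/c$ repetitions are needed.
\end{proof}

\head{Entropy production.}
Let $W=e^{-\beta\HH}/Z$, where the constant $Z$ will be chosen when needed.
For a probability $q$ on $\Omega_L$ put $f=q/W$ and
\[
F(q)=\sum_\sigma q(\sigma)\log f(\sigma),\qquad
D(q)=\sum_{e}D_e(q).
\]
The second sum is over unordered pairs $e=\{\sigma,\sigma'\}$ related by a
move, and
\[
D_e(q)=\min\{W(\sigma),W(\sigma')\}\,\big(\sqrt{f(\sigma)}-\sqrt{f(\sigma')}\big)^2 .
\]
The values of $F$ lie in an interval of length $C\beta L^2$. Suppose that
$\HH\le\HH(\sigma)+2-h$ along a path $e_1,\dots,e_k$ from $\sigma$ to
$\sigma'$. Then the Schwarz inequality gives
\begin{equation}\label{path}
\Big(\sqrt{q(\sigma)}-e^{\beta[\HH(\sigma')-\HH(\sigma)]/2}\sqrt{q(\sigma')}\Big)^2
\le\frac k\rho\sum_iD_{e_i}(q).
\end{equation}
The next inequality is a form of the decomposition in \cite{mpr}. Without
conditioning, it is the free energy estimate used in \cite{ho}.

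\begin{lemma}\label{dv}
Let $E$ be the event that the process stays in a set $\mc K$ up to time $s$,
and let $q_t$ be the law of $\sigma_t$ given $E$. For $t'\le t\le s$,
\[
F(q_t)-F(q_{t'})+2\int_{t'}^tD(q_u)\,du\le-2\log\PP[E].
\]
\end{lemma}

\begin{proof}
The conditioned process is an inhomogeneous Markov chain. Let
$j=j_u(\sigma,\sigma')$ be its probability flux. Write $f,f'$ for the
densities at $\sigma,\sigma'$, and $\kappa=\min\{W(\sigma),W(\sigma')\}$.
Its relative entropy with respect to the original process is
$-\log\PP[E]$. This is at least $\int_{t'}^t\mc I\,du$, where
$\mc I=\sum[j\log(j/\kappa f)-j+\kappa f]$ and the sum is over ordered pairs.
Since $\dot F=\sum j\log(f'/f)$,
\[
\mc I-\tfrac12\dot F=\sum\Big[j\log\frac j{\kappa\sqrt{ff'}}-j+\kappa f\Big]
\ge\sum\kappa\,(f-\sqrt{ff'})=D .\qedhere
\]
\end{proof}

Call a cell $Q\times I$ \emph{quiet} if the spins on $Q^+\times I$ all have
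the same value.

\begin{lemma}\label{quiet}
Assume that the initial law is translation invariant.
\begin{itemize}
\item[(a)] Averaged over consecutive cells covering a time interval of
length at least $T$, the probability of not being quiet is at most
$e^{-c\beta}$.
\item[(b)] Suppose that, with probability $1-o(1)$, a given $b$-square
contains a $+1$ at all times in $[U,U+T]$. Then
$\inf_{t\ge U+T}\PP[\sigma_t(0)=1]\to1$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $q_t$ be the law of $\sigma_t$, and let $\phi(t)$ be the probability
that $\sigma_t(0)$ differs from a neighbor. Apply \eqref{path} to the paths
of Lemma \ref{land} and sum over $x$ and $\sigma$. The multiplicities are
bounded, so
\[
\phi(t)\le Ce^{-2\beta}+\frac{C\,D(q_t)}{\rho L^2}.
\]
By Lemma \ref{dv} with $\mc K=\Omega_L$, $\int_0^\infty D\le C\beta L^2$. By
\eqref{room}, the average of $\phi$ over any interval of length at least $T$
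is therefore at most $\rho e^{-c\beta}$.

If $Q\times I$ is not quiet, there is a first time in $I$ at which $Q^+$
contains a bond with unequal spins. With probability at least $c$ this bond
is unchanged one unit of time later. Hence the cell is not quiet with
probability at most $Cr^2\int_{I+[0,1]}\phi$. This gives (a).

For (b), choose $t\in[U,U+T]$ with $\phi(t)\le\rho$. With probability
$1-o(1)$ the square is then constant, hence equal to $+1$. So
$q_t(\HH)-\HH(\plus)=o(L^2)$. Now $F(q_t)$ is non-increasing, and up to an
additive constant $F(q)/\beta$ is within $CL^2/\beta$ of $q(\HH)$. The same
bound thus holds at all later times. Finally,
$\HH(\sigma)-\HH(\plus)\ge h\,\#\{x:\sigma(x)\ne1\}$.
\end{proof}

\section{The rate of nucleation}\label{s4}

Fix $a\in\{-1,0\}$ and write $\mathbf a$ for the constant configuration.
The \emph{shadow} of a seed $(x,s)$ is $\{y:|y-x|\le d\}\times[s,s+t_1]$.
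Two seeds are linked if they are within distance $2d+2$ and time $t_1$ of
each other. The resulting classes are called \emph{families}, in the spirit
of the clans of \cite{ffg}. The expected number of seeds in a box of
polynomial size during a time $\beta^Ct_2$ is at most $e^{-c\beta}$. So
w.o.p., in any region of exponential size, each family has at most $\beta$
seeds. Its shadows then have total diameter at most $3\beta^4<b$ and total
duration at most $\beta t_1$.

The \emph{local process} $\zeta$ of a space-time box starts from
$\mathbf a$ and uses the rings of the box, with periodic boundary
conditions. It is \emph{tame} if it equals $a$ outside the shadows of its
seeds. A cell is \emph{fertile} (of type $a$) if its local process fills a
$b$-square at level $a+1$ before any spin on the boundary of the cell has
changed.

\begin{proposition}\label{nuc}
{\rm(a)} Consider a box of side $r'\in[b,r]$ and duration $t\in[1,t_2]$. Its
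local process fails to be tame with probability at most
$(1+o(1))\nu r'^2t$.

{\rm(b)} A cell is fertile with probability $(1+o(1))\nu r^2t_2$.
\end{proposition}

The proof takes three assertions. Normalize $\HH(\mathbf a)=0$. Let
$N=n_0(n_0+1)$ and $A(\sigma)=\{x:\sigma(x)\ne a\}$. The \emph{height} of a
move is the larger of its two energies, and its conductance is
$e^{-\beta\cdot\text{height}}$. Consider the following sets.
\begin{itemize}
\item $\mc R$: the $n_0\times(n_0+1)$ rectangles of spins $a+1$ in a sea of
$a$. Their energy is $\Gamma-2+h$.
\item $\mc C$: the same, with one more spin $a+1$ attached to a longest side.
Their energy is $\Gamma$.
\item $\mc S_1$: the configurations with values in $\{a,a+1\}$ such that
$|A|>N$, $\II=4n_0+4$, and $A$ lies in an $n_0\times(n_0+2)$ rectangle.
\item $\mc S=\{\sigma:|A|\le N\}\cup\mc C\cup\mc S_1$.
\end{itemize}
Note that $|A|<(n_0+1)^2$ on $\mc S$. From a configuration of $\mc C$ there
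are $k\in\{1,2\}$ moves which extend the new row. We call them
\emph{extensions}. The computation below follows \cite{ll,llm}. For the
potential theory we refer to \cite{bh}.

\begin{asser}\label{cap}
We have $\capa(\mathbf a,\mc S^c)=(1+o(1))\nu r'^2$. An excursion from
$\mathbf a$ which leaves $\mc S$ does so by an extension with probability
$1-o(1)$.
\end{asser}

\begin{proof}
We claim that the following moves have height at least $\Gamma+c$: all moves
from $\mc S\setminus\mc C$ to $\mc S^c$, and all moves from $\mc C$ other
than the extensions and the return to $\mc R$. The latter raise $\HH$, so
only the former need an argument.

A set meeting $i$ rows and $j$ columns has at most $ij$ sites and perimeter
at least $2(i+j)$. So a set of at least $N$ sites has perimeter at least
$4n_0+4$, unless it is an $n_0\times(n_0+1)$ rectangle. Let $|A|=N$. Then
$\HH\ge\per(A)-hN$, and a third spin value increases this bound as follows.
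If $a=-1$, the set $B$ of $+1$'s adds at least $4\sqrt{|B|}-h|B|\ge3$. If
$a=0$, each $-1$ adds $2h$ and each $\pm$ bond adds $4$; note that $2hN>3$.
Hence $\HH\ge\Gamma+h$ unless $\sigma\in\mc R$. From $\mc R$, a move which
increases $|A|$ either leads to $\mc C\cup\mc S_1$ or costs at least $4-h$.

On $\mc S_1$ we have $\HH\ge\Gamma-(n_0-1)h$. The set $A$ has no isolated
site and no hole, because its perimeter is minimal. By \eqref{tab}, a move
with $\Delta\II\le0$ then creates no third value and does not leave the
rectangle, so it stays in $\mc S$. The other moves have height at least
$\Gamma+2-n_0h$. This proves the claim. Only $\beta^C$ moves are involved, so
their total conductance is $o(\nu)$.

In the Dirichlet principle take the function equal to $0$ on
$\mc S\setminus\mc C$, to $k/(k+1)$ on $\mc C$, and to $1$ on $\mc S^c$. There
are $4r'^2$ pairs of a rectangle and a longest side. Each contributes
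$[2\cdot\frac12+(n_0-1)\frac23]e^{-\Gamma\beta}$. This gives the upper bound.

Eroding short sides joins each element of $\mc R$ to $\mathbf a$ at heights
at most $\Gamma-2+n_0h$. In the Thomson principle, send equal flows along
these paths. Then send them through $\mc C$ and the extensions, with weights
proportional to $k/(k+1)$. This gives the lower bound.

Finally, by reversibility, the rate of excursions leaving $\mc S$ by a given
move is at most its conductance.
\end{proof}

\begin{asser}\label{tame}
W.o.p., every excursion from $\mathbf a$ lasts less than $t_1$ and is tame,
as long as it remains in $\mc S$.
\end{asser}

\begin{proof}
Let $\mc T=\{\mathbf a\}\cup\mc S^c$. A stable $\eta\notin\mc T$ has no spin
below $a$, and $A(\eta)$ is a union of rectangles, one of which has a short
side. Downhill moves and the short-side step of Lemma \ref{land} thus join
every $\eta\notin\mc T$ to $\mc T$ at heights at most $\HH(\eta)+(n_0-1)h$.
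From any starting point, the mean hitting time of $\mc T$ is at most
\[
\sum_{\eta\notin\mc T}\frac{e^{-\beta\HH(\eta)}}{\capa(\eta,\mc T)}
\le\beta^Ce^{(n_0-1)h\beta}.
\]
The Markov property gives the bound on the duration.

W.o.p.\ each time interval of length $t_1$ contains at most $\beta$ strong
marks. An excursion then makes at most $C\beta$ dissipative moves. On $\mc S$
the total jump rate is bounded. By (B), a configuration of $\mc S$ with a
$\pm$ bond admits a dissipative move. So w.o.p.\ the excursion visits such
configurations at most $\beta^2$ times.

A spin $a$ with at most one neighbor different from $a$ can change only at a
strong mark or across a $\pm$ bond. Hence the sites visited so far by $A$ lie
in the closure of $2\beta^2$ sites. Each connected component of the visited
set has diameter at most $d$ and contains an earlier seed of the excursion.
\end{proof}

\begin{asser}\label{grow}
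On the torus of side $r$, start from an $(n_0+1)$-square of spins $a+1$. With
probability $1-o(1)$, a $b$-square is filled at level $a+1$ within time
$\beta^9/(2\rho)$, and only sites within distance $20b$ of the initial square
change before that.
\end{asser}

\begin{proof}
Let $\eta$ be a rectangle with sides in $(n_0,20b]$. Let $\mc E$ be the set of
configurations obtained from $\eta$ by lowering, one after the other, fewer
than $n_0$ corner spins. In these configurations every row and column of the
rectangle keeps a segment of at least two sites. So every exit from $\mc E$
has height at least $\HH(\eta)+n_0h$, except the attachment of one spin $a+1$
to $\eta$ itself.

By reversibility, $\PP_\eta[\zeta_t=\sigma]\le e^{-\beta[\HH(\sigma)-\HH(\eta)]}$,
and $n_0h>2-h$. So, with probability $1-e^{-c\beta}$, no other exit occurs
within time $\beta^2/\rho$, and at most half of that time is spent in
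$\mc E\setminus\{\eta\}$. A spin is therefore attached within that time, with
probability $1-e^{-c\beta}$, at a uniformly chosen position.

With probability $1-e^{-c\beta}$, no mark occurs until this spin has either
disappeared or grown into a full row. The second outcome has probability at
least $1/2$. Hence a row is added within time $2\beta^3/\rho$ with probability
$1-e^{-c\beta}$. It is added along a longest side with probability at least
$1/2-o(1)$. After $10b$ rows, both sides exceed $b$ with probability $1-o(1)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{nuc}]
The process leaves $\mc S$ before time $t$ with probability at most
$t\,\capa(\mathbf a,\mc S^c)$. So (a) follows from Assertions \ref{cap} and
\ref{tame}. W.o.p.\ a tame process fills no $b$-square at level $a+1$, which
gives the upper bound in (b).

With probability $(1-o(1))\nu r^2t_2$, the first excursion starts before time
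$(1-1/\beta)t_2$ and leaves $\mc S$ by an extension. With conditional
probability $1-o(1)$ it then completes the $(n_0+1)$-square before the next
mark, and Assertion \ref{grow} applies. The sites that have changed meet
$o(r)$ rows and columns. By translation invariance, they avoid the boundary of
the cell with conditional probability $1-o(1)$.
\end{proof}

\head{The background.}
Let $\xi$ be the process on $\Lambda_L$ which starts from $\mathbf a$ and uses
the same rings as $\sigma$, but is held equal to $a$ outside the shadows. An
\emph{accident} is a move that this constraint suppresses, or a spin that it
resets to $a$. Let $\alpha$ be the time of the first accident. If
$\sigma_0=\mathbf a$, then $\sigma=\xi$ before time $\alpha$. Clearly,
\begin{equation}\label{bg}
\sup_{t,x}\PP[\xi_t(x)\ne a]\le\beta^Ct_1e^{-(4-h)\beta}\to0 .
\end{equation}

\begin{lemma}\label{acc}
{\rm(a)} Let $V$ be a rectangle with sides at least $b$, and let $I$ be an
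interval of length at least $\beta^2t_1$, both of at most exponential size. Up
to a negligible event, an accident in $V\times I$ implies an event of
probability at most $C\nu|V||I|$ which depends only on the rings within
distance $b$ of $V$.

{\rm(b)} If $L\le L_c$, then $\PP[\alpha>u\theta]\ge e^{-u}-o(1)$ for each $u>0$.
\end{lemma}

\begin{proof}
Shadows of distinct families are never within distance two of each other. So
each accident belongs to one family, and $\xi$ evolves separately on each
family. Suppose that the shadows of a family lie in a box, at distance more
than $d+2$ from its sides. If the local process of the box is tame, it
coincides with $\xi$ on these shadows, and the family has no accident.

For (a), cover $V\times I$ by boxes of side $b/3$ and duration $\beta^2t_1$.
Enlarge each by a factor three and apply Proposition \ref{nuc}(a).

For (b), pack $\Lambda_L\times[0,u\theta]$ with disjoint cells. The points
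outside the cells, or within distance $b$ or time $\beta^2t_1$ of their faces,
form a fraction $o(1)$ of the volume. By (a), they contain no accident with
probability $1-o(1)$. The cells are independent, and all of them are tame with
probability at least $e^{-u}-o(1)$.
\end{proof}

\begin{lemma}\label{real}
Assume that the initial law is translation invariant. Take a collection of
disjoint cells, formed by fixed squares and by consecutive intervals of total
length at least $T$. Assume that the expected number of fertile cells is at
most $2\beta$. Then, with probability $1-o(1)$, each fertile cell $Q\times I$
has the following property. Either $\sigma$ is identically smaller than $a$ on
$Q$ at the beginning of $I$, or a $b$-square in $Q$ is filled at level $a+1$ by
$\sigma$ during $I$.
\end{lemma}

\begin{proof}
Delete the rings of the cell, and let $G$ be the event that the resulting
process is constant on $Q^+\times I$. This event is independent of fertility,
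and it holds whenever the cell is quiet. By Lemma \ref{quiet}(a), the expected
number of fertile cells for which $G$ fails is $o(1)$.

Suppose that the cell is fertile and that $G$ holds, with constant value $a'$.
If $a'\ne a$ there is nothing to prove. If $a'=a$, then, until the square is
filled, $\sigma$ coincides with the local process on $Q$ and with the modified
process outside $Q$.
\end{proof}

\section{The invasion by a large droplet}\label{s5}

Let $R_z$ be the $b$-square with lower-left corner $z$. For $a\in\{0,1\}$, let
$\mc F^a_t$ be the set of $z$ such that $R_z$ has been filled at level $a$ at
some time in $[0,t]$. The next result holds for every initial configuration.

\begin{proposition}\label{inv}
Fix $M$. W.o.p., the following holds whenever $|z|,n,t\le e^{M\beta}$ and
$z\in\mc F^a_t$.
\begin{itemize}
\item[(a)] At all times in $[t,e^{M\beta}]$, some spin of $R_z$ is at least $a$.
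\item[(b)] If $a=1$, assume also that $\mc F^0_t$ contains all points within
distance $n+1$ of $z$. Then all points within distance $n$ of $z$ belong to
$\mc F^a$ by time $t+\beta^C(\rho^{-1}+n\rho^{-1/2})$.
\end{itemize}
\end{proposition}

The first lemma uses a weighted energy, as in \cite{nns,dn}.

\begin{lemma}\label{few}
There is $C_2$ such that, for a box $V$ of side $2b$ and a time interval of
length $t_0$, the following holds w.o.p.
\begin{itemize}
\item[(a)] There are at most $\beta$ marks within distance $\beta^2$ of $V$.
Each site of $V$ at distance more than $\beta$ from them moves at most $C_2$
times.
\item[(b)] Each subinterval of length $t_0/2$ contains a unit interval during
which $V$ is stable.
\end{itemize}
\end{lemma}

\begin{proof}
Let $w(x)=e^{-\epsilon|x-z|}$ and
\[
\HH_w=\sum_{\{x,y\}}\tfrac12[w(x)+w(y)](\sigma(x)-\sigma(y))^2-h\sum_xw(x)\sigma(x).
\]
A move at $x$ changes $\HH_w$ by $w(x)[\Delta\HH+O(\epsilon)]$. Fix $\epsilon$
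so small that downhill moves lower $\HH_w$ by at least $hw(x)/2$. Since
$|\HH_w|\le C$, the number of moves at $z$ is at most
$C(1+\sum_{\text{marks}}w(x))$. W.o.p.\ there are at most $\beta$ marks within
distance $\beta^2$ of $V$, and the others contribute at most one to the sum.
This gives (a).

It also shows that at most $C\beta b^2$ moves occur in $V^+$. So each
subinterval of length $t_0/2$ contains an interval of length $\beta^2$ without
moves in $V^+$. W.o.p.\ every clock of $V$ rings in it, and then $V$ is stable
there.
\end{proof}

\begin{lemma}\label{pers}
Suppose that a $b$-square $R$ is filled at level $a$ at time $0$. W.o.p., up to
time $e^{M\beta}$, some spin of $R$ is at least $a$. Moreover, $R$ is filled
whenever all sites within distance four of it are stable.
\end{lemma}

\begin{proof}
By Lemma \ref{few}(b) and the strong Markov property, it is enough to work up
to time $t_0$.

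When $\sigma(x)=1$ and $S\le-1$, both moves at $x$ are downhill. Without
changing the law of the process, we may choose between them by the next term of
an independent sequence of fair coins attached to $x$. A $2\times2$ square $q$
is \emph{lucky} if the first $C_2$ coins at each site of $q^+$ choose $0$. It
is \emph{protected} if, in addition, there is no mark within distance $\beta$
of $q^+$ before time $t_0$.

On the event of Lemma \ref{few}(a), a protected square which is filled at level
$a$ stays filled. Indeed, consider the block $q$ if $a=0$, and the block $q^+$
if $a=1$. Each of its sites has two neighbors in the block, so $S\ge-2$ and the
move $0\to-1$ is not downhill. The coins exclude $1\to-1$. So no $-1$ appears
in the block. If $a=1$, the sites of $q$ then have $S\ge2$ and cannot move.

By Lemma \ref{stable}, it remains to show that w.o.p.\ the closure of the
protected squares in $R$ is $R$. Luck has constant probability, finite range of
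dependence, and is independent of the marks. Hence w.o.p.\ every horizontal or
vertical segment of $\beta^3$ sites in $R$ meets a protected square contained
in $R$.

Next, a square of side $\beta^3$ is the closure of its lucky squares with
probability at least $c$. This is the argument of \cite{ve,al}. Require a corner
of large fixed size to be covered by lucky squares. For each larger $k$, require
the first $k$ sites of the $(k+1)$-th row, and those of the $(k+1)$-th column,
to meet a lucky square. These requirements fail with probability $Ce^{-ck}$.

The square $R$ contains $c\beta^4$ well separated squares of side $\beta^3$, of
which at most $C\beta$ are near a mark. So w.o.p.\ one of them is the closure of
its protected squares. The property of segments extends this closure to $R$, one
row or column at a time.
\end{proof}

\begin{proof}[Proof of Proposition \ref{inv}]
Part (a) is Lemma \ref{pers}. For (b) we establish two growth rules, together
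with their images under lattice symmetries.

First, if $z-e_1,z-e_2\in\mc F^a_t$, then w.o.p.\ $z\in\mc F^a_{t+t_0}$. Indeed,
at a stable time both squares are filled. The only other site of $R_z$ then has
two neighbors with spin at least $a$, and Lemma \ref{stable} applies.

Second, let $J$ be a horizontal segment of $k$ points with
$J-e_2\subset\mc F^a_t$. If $a=1$, assume that all points within distance one of
$J$ are in $\mc F^0_t$. We claim that w.o.p.\ $J$ meets $\mc F^a$ by time
$t+\beta^C(1+1/(k\rho))$.

Call $z\in J$ \emph{ready} if the box of side $2b$ centered on $R_z$ is stable,
$R_{z-e_2}$ is filled, $R_z$ is not, and $\sigma\ge a-1$ on $R_z^+$. By Lemmata
\ref{few} and \ref{pers}, w.o.p.\ each $z\in J$ is ready for a unit of time in
every interval of length $t_0$, until $J$ meets $\mc F^a$. While $z$ is ready,
the top row of $R_z$ has spin $a-1$, and its middle spin is raised at rate at
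least $\rho$. So w.o.p.\ such a move occurs within time
$C\beta^2t_0(1+1/(k\rho))$, unless $J$ meets $\mc F^a$ earlier.

After this move, with conditional probability at least $c$, the next spin in
the row is raised within a unit of time, before any other ring nearby. With
conditional probability at least $c$, the $2\times2$ square formed by these two
sites and the two below them is then protected for a time $t_0$. In that case
$R_z$ is filled at the next stable time. Repeating the trial $\beta^2$ times
proves the claim.

Now let a rectangle of points lie in $\mc F^a$, and consider one of its sides,
of length $k$. If $k>2\rho^{-1/2}$, cut it into segments of length between
$\rho^{-1/2}$ and $2\rho^{-1/2}$. Apply the second rule to each segment, and
spread along the segment with the first rule. The next row is thus added within
time $\beta^C(1/(k\rho)+\rho^{-1/2})$. Sum over the four directions and over
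$k\le2n+1$. A union bound over segments and integer times completes the proof.
\end{proof}

\section{An upper bound on the speed}\label{s6}

A spin $+1$ may create a new row of zeros at no cost. So, in contrast with the
Ising model, an interface can advance without strong marks. We show that it
does not advance far. Let $\ell=\beta^{-5}\rho^{-1/2}$ and
$V=[-200\ell,200\ell]\times[-b,b]$.

\begin{proposition}\label{wall}
Assume that $\sigma_0=-1$ on $V$. W.o.p., either $V\times[0,\ell]$ contains a
strong mark, or $\sigma_t=-1$ on $[-100\ell,100\ell]\times\{0\}$ for all
$t\le\ell$.
\end{proposition}

Identify the vertical sides of the lower half of $V$, and number its rows
$0,\dots,b-1$ from the bottom. Extend it upwards to a half-infinite cylinder,
with fresh clocks. Let $\eta$ be the process on this cylinder which starts from
$-1$, copies $\sigma$ on row $0$, and elsewhere follows the rings but rejects
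every move that raises $\II$.

We show that w.o.p.\ the rows $j\ge b-1$ of $\eta$ remain $-1$ up to time
$\ell$. This is enough. Indeed, define the mirror process on the upper half of
$V$, and join the two along a middle row of $-1$'s. In the absence of strong
marks, the result follows the same rules as $\sigma$ except at the vertical
sides of $V$. By (F), their influence does not reach the central segment.

A move is \emph{ordinary} if it changes a spin between $a$ and $a+1$ while two
neighbors equal $a$ and two equal $a+1$. All other moves of $\eta$ in rows
$j\ge1$ are \emph{special}. Dissipative moves are special, and so is the first
move in each new row. Let $G(j,t)$ be the expected number of special moves above
row $j$ up to time $t$. By the path count in (F), the total number of moves up
to time $2\ell$ has second moment at most $\ell^C$. So negligible events
contribute negligibly to these expectations.

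\begin{asser}\label{w1}
For $j\ge4$, $G(j+2,t)$ is at most $C$ times the expected number of dissipative
moves above row $j$ up to time $t+2$.
\end{asser}

\begin{proof}
Say that $x$ is a \emph{defect} if it belongs to a $\pm$ bond, or if it has spin
$\pm1$ and four neighbors $0$. By \eqref{tab}, when a special move with
$\Delta\II=0$ occurs at $x$, this site is a defect just before or just after.
All rates are bounded. So the expected number of such moves is at most $C$
times the expected time that $x$ spends as a defect up to time $t+1$.

From a defect, at most two downhill moves produce a dissipative move within
distance two. For an isolated spin, and in the first case of (B), one move is
enough. In the second case of (B), raise the $-1$ to $0$. The $-1$ of an adjacent
parallel bond then has $S\ge-1$, and raising it to $0$ is dissipative. These
moves occur within a unit of time with probability at least $c$.
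\end{proof}

\begin{asser}\label{w2}
W.o.p., for all $3\beta\le j\le b$ and $t\le3\ell/2$, the number of dissipative
moves above row $j$ up to time $t$ is at most $C\beta$ times the number of
special moves in the rows $(j-2\beta,j+2\beta]$ up to time $t+2\beta^6$.
\end{asser}

\begin{proof}
Link two marks if they are within distance one and time $\beta^5$ of each other.
W.o.p., in the relevant region, each resulting cluster has at most $\beta$
marks, and each clock rings in every interval of length $\beta^2$. A cluster is
\emph{calm} if no special move occurs within distance one and time $\beta^5$ of
any of its marks. Note that ordinary down moves occur only at marks.

\emph{Step 1: a down move at a mark $(x,s)$ of a calm cluster is undone by time
$s+\beta^5$.} Choose an interval $J\subset[s,s+\beta^5]$ of length $\beta^3$
without marks of the cluster. Start a list with $(x_1,s_1)=(x,s)$. Add to it, in
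chronological order and up to the end of $J$, every down move within distance
one of a site already listed. All listed moves are ordinary and belong to the
cluster. So there are $n\le\beta$ of them, and none occurs during $J$.

Let $a_i$ be the spin at $x_i$ just before time $s_i$. We claim that
$\eta(x_i)\ge a_i$ from time $\min J+(n-i+1)\beta^2$ to the end of $J$. We argue
by descending induction on $i$. Let $y$ be $x_i$ or one of its neighbors. Either
$y$ makes no down move after $s_i$, or its first one is listed with a larger
index. In both cases $\eta(y)\ge\eta_{s_i}(y)$ from time $\min J+(n-i)\beta^2$
to the end of $J$. From then on, raising $x_i$ from $a_i-1$ to $a_i$ is downhill.
If it is still needed, it happens within time $\beta^2$. This proves the claim.

\emph{Step 2: removal of these excursions.} Consider each down move from $a$ to
$a-1$ in a calm cluster which meets row $j$. Keep the spin at that site at least
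$a$ until $\eta$ returns there to the value $a$. Call the resulting trajectory
$\bar\eta\ge\eta$.

Consider a move of $\eta$. If no site within distance one of it is modified,
just before or just after, then $\bar\eta$ makes the same move with the same
$\Delta\II$. Otherwise the move is ordinary, by calmness and Step 1. If it is a
down move, it belongs to the same cluster, and $\bar\eta$ does not change. If it
is an up move, $\bar\eta$ either does not change or makes the same move with a
larger or equal $S$. Hence no move of $\bar\eta$ in rows above $0$ raises $\II$,
and the dissipative moves of $\eta$ are dissipative for $\bar\eta$.

\emph{Step 3: energy balance.} Let $g(k)=k^2-k$, which is non-negative on $\Z$.
Writing $x_2$ for the row of $x$, put
\[
\mc E=\sum_{x_2>j}\big(\bar\eta(x)-\bar\eta(x+e_1)\big)^2
+\sum_{x_2\ge j}g\big(\bar\eta(x)-\bar\eta(x+e_2)\big).
\]
Then $\mc E\ge0$, and $\mc E=0$ at time $0$. For a move above row $j$ the linear
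terms cancel, so $\Delta\mc E=\Delta\II\le0$. A dissipative move lowers $\mc E$
by at least $2$.

A move at $x$ in row $j$ changes $\mc E$ by at most $6$. For an ordinary up move,
the difference $k=\bar\eta(x)-\bar\eta(x+e_2)$ satisfies $k\le0$ beforehand, so
$\Delta\mc E=2k\le0$. Hence $\mc E$ can increase only at special moves in row
$j$, and at marks in row $j$ whose cluster is not calm. A special move spoils at
most $C$ clusters, hence at most $C\beta$ marks. These marks are within distance
$\beta+1$ and time $2\beta^6$ of it.
\end{proof}

\begin{proof}[Proof of Proposition \ref{wall}]
Put $t'=t+3\beta^6$. Up to negligible errors, the two assertions give
\[
G(j+2\beta,t)\le C\beta\,\big[G(j-2\beta,t')-G(j+2\beta,t')\big].
\]
Since $G$ increases in time, $G(j+2\beta,t)\le(1-c/\beta)\,G(j-2\beta,t')$, with
a negligible error. Iterate this $\beta^3$ times. This uses $4\beta^4$ rows and a
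time $3\beta^9$. We obtain that $G(b-2,\ell)$ is at most $e^{-c\beta^2}\ell^C$
plus a negligible term. So w.o.p.\ row $b-1$ is never reached.
\end{proof}

\section{Proof of Theorem \ref{t2}}\label{s7}

\head{Upper bound.}
Let $n=\min\{L,L_c\}$, so that $\nu n^2t_*=1$. By \eqref{room}, the time in
Proposition \ref{inv}(b) for distances up to $10n$ is at most $\beta^CT$. Let $U$
be a multiple of $t_2$, of order $\beta^Ct_*$, which exceeds both this time and
$2\beta t_*$.

Pack a box of side $n$ around the origin with cells during a time $\beta t_*$.
With probability $1-o(1)$, one of them is fertile of type $-1$. By Lemma
\ref{real}, a $b$-square in the box is then filled at level $0$ before time $U$.
By Proposition \ref{inv}(b), $\mc F^0_{2U}$ contains all points within distance
$5n$ of the origin.

Repeat the argument from time $2U$ with cells of type $0$. Proposition
\ref{inv}(a) excludes the first alternative of Lemma \ref{real}. We get
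$0\in\mc F^1_{4U}$ with probability $1-o(1)$. Proposition \ref{inv}(a) and Lemma
\ref{quiet}(b) give the second claim of the theorem.

\head{Lower bound.}
Let $\xi$ be the background with $a=-1$, and let $t=\beta^{-20}t_*$. If
$L\le L_c$, then $\PP[\alpha\le t]\to0$ by Lemma \ref{acc}(a), and \eqref{bg}
concludes. Assume that $L>L_c$, so that $t_*=T$. By (F), we may also assume that
$L\le T$.

Divide the torus into blocks with sides between $\lambda'$ and $2\lambda'$, where
$\lambda'=\beta^{-6}L_c$. By Lemma \ref{acc}(a), the blocks with an accident
before time $t+\ell$ are w.o.p.\ contained in a finitely dependent set of
\emph{infected} blocks. Its density is at most $C\nu\lambda'^2t\le C\beta^{-32}$.

Enlarge each infected block by $\lambda'$. Then run the rectangles process of
\cite{al}: as long as two rectangles are within distance $\lambda'$, replace them
by the smallest rectangle containing both. A rectangle formed from $k$ blocks has
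semi-perimeter at most $Ck\lambda'$. If the semi-perimeter $\beta^2\lambda'$ is
ever reached, some box of side $C\beta^2\lambda'$ contains $c\beta^2$ infected
blocks. This has probability at most $e^{C\beta}(C\beta^{-28})^{c\beta^2}$, which
is negligible. So the origin lies in a final rectangle with probability at most
$C\beta^{-28}$.

By \eqref{bg}, it remains to show that w.o.p.\ $\sigma=\xi$ outside the final
rectangles up to time $t$. Let $m=\beta^8$ and $k_*=\lceil t/\ell\rceil$, so that
$mk_*\le\lambda'$. For $0\le k\le k_*$, shrink each final rectangle by
$m(k_*-k)$, and call the results the $k$-th rectangles. They contain all the
accidents, and they are more than $\lambda'\gg\ell$ apart. We prove by induction
that $\sigma=\xi$ outside the $k$-th rectangles up to time $k\ell$.

Away from accidents, a disagreement is created only at a ring next to an existing
one. So a disagreement during $[k\ell,(k+1)\ell]$ is joined to a $k$-th rectangle
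$R$ by a path of disagreements with rings at increasing times. By (F), this path
has at most $40\ell$ steps. Suppose that it ends outside the $(k+1)$-th
rectangles, say more than $m$ rows above $R$. Then it crosses the central part of
a strip of width $400\ell$ and height $m$ lying just above $R$. At time $k\ell$ we
have $\sigma=\xi$ on this strip.

During $[k\ell,(k+1)\ell]$, the expected number of strong marks in the strip is
$O(m\ell^2\rho)=o(1)$. The expected number of shadows meeting it is also $o(1)$.
So w.o.p., for all such strips, both numbers are at most $\beta^2$. The strip then
contains $2b+1$ consecutive rows free of both. On these rows $\xi=-1$ throughout
the interval. By Proposition \ref{wall}, $\sigma=-1$ on the central part of the
middle row. The path cannot cross this row, a contradiction. \qed

\section{The return to the zero phase}\label{s8}

When the zeros have invaded the torus, they may leave behind droplets of $+1$'s.
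We show that, in a time $o(\theta)$, either these droplets produce a large square
or all memory of them is lost.

Let $\mc K$ be the set of configurations in which no $b$-square is filled at level
$1$ and no $b$-square is identically $-1$. Assume that $L\le L_c$, and fix $s$
with $3\beta^2T\le s=o(\theta)$. Let $E$ be the event that the process stays in
$\mc K$ up to time $s$.

\begin{proposition}\label{deb}
Let $\sigma\in\mc K$ satisfy $\PP_\sigma[E]\ge1/\beta$. There is $s'\le2s$ such
that the law of $(\sigma_{s+t})_{t\ge0}$ under $\PP_\sigma[\,\cdot\,|E]$ is within
$o(1)$, in total variation, of the law of $(\sigma_{s'+t})_{t\ge0}$ under
$\PP_{\zero}$. The error is uniform in $\sigma$.
\end{proposition}

Normalize $\HH(\zero)=0$ and let $k_0=\lceil\Gamma\rceil C_1$. Join two non-zero
sites if their distance is at most $k_0+2$. The restrictions of $\sigma$ to the
resulting components are its \emph{islands}. An island $\omega$ is \emph{small} if
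the following three conditions hold:
\begin{itemize}
\item it has at most $k_0$ sites;
\item $\HH(\omega)\ge2$;
\item it can be brought to $\zero$ by at most $k_0$ moves, within distance $k_0$ of
it, along which $\HH\le\HH(\omega)+2-h$.
\end{itemize}
Let $N(\sigma)$ be the number of sites in islands which are not small, and let
$\mc G=\{N=0\}$. Choose $Z$ so that $W(\mc G)=1$, and let $\pi$ be the restriction
of $W$ to $\mc G$. Put $n=L^2e^{-2\beta}$ and $D'=D/\rho$.

\begin{lemma}\label{lsi}
For every probability $q$ on $\mc K$,
\[
|F(q)|\le\beta^C\big(1+D'(q)+\sqrt{nD'(q)}\,\big).
\]
If $D'(q)\le e^{-c\beta}$, then $\|q-\pi\|_{\rm TV}\to0$.
\end{lemma}

\begin{proof}
Let $x$ belong to an island $\omega$ of $\sigma\in\mc K$. Apply Lemma \ref{land}
repeatedly to the configuration $\omega$, at bonds in the box of side $\beta b$
centered at $x$, at most $\lceil\Gamma\rceil$ times. These moves do not interact
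with the other islands.

Suppose that we stop earlier. Then the box has become constant, after at most
$k_0$ spins have been changed. Since $\sigma\in\mc K$, the constant is $0$, and so
$\omega$ is small. Hence, if $\omega$ is not small, we obtain a path which lowers
$\HH$ by $2\Gamma$ with barrier at most $2-h$. Sum \eqref{path} over $x$ and
$\sigma$. The multiplicities are at most $\beta^C$, and $L^2\le e^{\Gamma\beta}$, so
\begin{equation}\label{big}
q(N)\le\beta^C\big(D'(q)+e^{-\Gamma\beta}\big).
\end{equation}
For a small island $\omega$ put $w_\omega=e^{-\beta\HH(\omega)}\le e^{-2\beta}$. In
the sums below, $\omega$ is small and at distance more than $k_0+2$ from the support
of $\sigma$. By \eqref{path},
\begin{equation}\label{small}
D_*:=\sum_{\sigma,\omega}\Big(\sqrt{q(\sigma+\omega)}-\sqrt{w_\omega q(\sigma)}\Big)^2
\le CD'(q).
\end{equation}

Consider the auxiliary chain on $\mc G$ in which each island dies at rate one, and
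each admissible $\omega$ is born at rate $w_\omega$. It is reversible for $\pi$.
Measure distances by the number of islands in the symmetric difference. Under the
natural coupling, a single discrepancy dies at rate one and creates another at rate
at most $Ce^{-2\beta}$. By path coupling, the semigroup contracts Lipschitz
constants by the factor $e^{-t/2}$. This has two consequences.

First, the spectral gap is at least $1/2$ \cite[Theorem 13.1]{lp}. So
$\mathrm{Var}_\pi(\sqrt f)\le2D_*$. Together with $q(\mc G^c)\le q(N)$, \eqref{big}
and \eqref{small}, this gives the second claim.

Second, the solution of the Poisson equation with a $1$-Lipschitz source is
$2$-Lipschitz. By Kantorovich duality, every probability $q'$ on $\mc G$ is
therefore at transportation distance at most
$2\sum|q'(\sigma+\omega)-w_\omega q'(\sigma)|$ from $\pi$. Let $q'$ be the image of
$q$ when the islands which are not small are erased. The births blocked by the
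erased islands contribute at most $q(N)$. So the last sum is bounded by
\[
q(N)+\sum_{\sigma,\omega}|q(\sigma+\omega)-w_\omega q(\sigma)|
\le q(N)+D_*+C\sqrt{nD_*}\,,
\]
by the Schwarz inequality. Thus $q$ and $\pi$ can be coupled so that the expected
number $\delta$ of differing sites is at most $\beta^C(1+D'+\sqrt{nD'})$.

The mean energies of $q$ and $\pi$ differ by at most $C\delta$. Their entropies
differ by at most the entropy of the difference of the two configurations. By
subadditivity, this is at most $C(1+\delta\log L)$. Since $F(\pi)=0$, the first
claim follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{deb}]
Let $q_t$ be the law of $\sigma_t$ given $E$, and let
$x_k=\int_{kT}^{s-kT}D(q_t)\,dt$. By Lemma \ref{dv}, $x_0\le C\beta L^2$. Each of the
intervals $[kT,(k+1)T]$ and $[s-(k+1)T,s-kT]$ contains a time at which $D\le x_k/T$.
Apply Lemma \ref{dv} between these two times, and Lemma \ref{lsi} at both. We get
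\[
x_{k+1}\le\beta^C\Big(1+\frac{x_k}{\rho T}+\sqrt{\frac{nx_k}{\rho T}}\,\Big)
\le\frac{x_k}2+\beta^{C}\Big(1+\frac n{\rho T}\Big).
\]
After $\beta^2$ steps, $x_k\le\beta^C(1+n/(\rho T))$. Since $L^2\le\rho T^2$, there
is a time $t\le s$ with
\[
D'(q_t)\le\beta^C\Big(\frac1{\rho T}+\frac n{(\rho T)^2}\Big)
\le\beta^C\Big(\frac1{\rho T}+e^{-h\beta}\Big).
\]
By Lemma \ref{lsi}, $\|q_t-\pi\|_{\rm TV}\to0$.

By Lemma \ref{acc}(a), with probability $1-o(1)$ the process started from $\zero$
equals its background up to time $2s$, and so stays in $\mc K$. Applying the above to
$\zero$, we see that $\pi$ is within $o(1)$ of the law of this process at some time
$t'\le s$. In particular, the process started from $\pi$ stays in $\mc K$ for a time
$s$ with probability $1-o(1)$.

Given $E$, the evolution after time $t$ starts from $q_t$ and is conditioned to stay
in $\mc K$ for a time $s-t$. By the last two paragraphs, its law is within $o(1)$ of
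$\PP_\pi$. The proposition follows with $s'=t'+s-t$.
\end{proof}

\section{Proof of Theorem \ref{t1}}\label{s9}

Let $\tau_a$ be the first time at which some $b$-square is filled at level $a$. Choose
$s=\beta^CT\ge3\beta^2T$ larger than the time in Proposition \ref{inv}(b) with $n=L$.
Then choose $C_0$ so large that $s=o(\theta)$. Define
\[
Y_\beta(u)=-1+\mathbf 1\{\tau_0\le u\theta\}+\mathbf 1\{\tau_1\le u\theta\},\qquad
p_\beta=\PP_{\moins}[\tau_1\le\tau_0+2s].
\]

\head{Exit times.}
Start from $\mathbf a$, with $a\in\{-1,0\}$. Up to time $u\theta$, w.o.p.\ the
background fills no $b$-square at level $a+1$. So $\alpha\le\tau_{a+1}$ in this range
of times. By Lemma \ref{acc}(b), $\PP[\alpha>u\theta]\ge e^{-u}-o(1)$.

On the other hand, pack $\Lambda_L\times[0,u\theta]$ with cells. By Proposition
\ref{nuc}(b), none is fertile with probability $e^{-u}+o(1)$. Lemma \ref{real} and
Proposition \ref{inv}(a) then give $\PP[\tau_{a+1}>u\theta]\le e^{-u}+o(1)$. Hence
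\begin{equation}\label{exp}
\tau_{a+1}/\theta\ \Rightarrow\ \mathrm{Exp}(1),\qquad
(\tau_{a+1}-\alpha)/\theta\to0\ \text{ in probability}.
\end{equation}
With \eqref{bg}, this proves (b) when the process starts from $\zero$. It also proves
(a) on the event that $Y_\beta$ has not yet jumped.

\head{The second jump.}
Start from $\moins$. By Proposition \ref{inv}, w.o.p.\ no $b$-square is identically
$-1$ after time $\tau_0+s$, within our time horizon. From then on, the process stays in
$\mc K$ until time $\tau_1$. Apply Proposition \ref{deb} at time $\tau_0+s$, and then
\eqref{exp} with $a=0$. Configurations with $\PP_\sigma[E]<1/\beta$ contribute $o(1)$.
We obtain, for $u\ge0$ and $v>0$,
\[
\PP[\tau_0>u\theta,\ \tau_1-\tau_0>v\theta]
=e^{-v}\,\PP[\tau_0>u\theta,\ \tau_1>\tau_0+2s]+o(1).
\]

\head{Independence.}
Let $\sigma'$ be the process restarted from $\moins$ at time $u\theta$, with the same
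rings. It is independent of $\{\tau_0>u\theta\}$. Put $t=u\theta+\beta^2t_1$. By
\eqref{exp} and Lemma \ref{acc}(a), up to probability $o(1)$, on $\{\tau_0>u\theta\}$
both processes equal their backgrounds until time $t$. W.o.p.\ the families present at
time $t$ contain no seed earlier than $u\theta$. The two backgrounds then coincide at
time $t$, and $\sigma=\sigma'$ from then on. Therefore
\[
\PP[\tau_0>u\theta,\ \tau_1>\tau_0+2s]=e^{-u}(1-p_\beta)+o(1).
\]
The last two displays and \eqref{exp} prove (b).

\head{The spins.}
It remains to prove (a) after the first jump of $Y_\beta$. Fix $u>0$. With probability
$1-o(1)$, neither $\tau_0$ nor $\tau_1$ lies in $[u\theta-3s,u\theta]$.

On $\{\tau_0\le u\theta-3s,\ \tau_1>u\theta\}$, apply Proposition \ref{deb} at time
$u\theta-s$. By Lemma \ref{acc}(a) and \eqref{bg}, $\sigma_{u\theta}(x)=0$ on this
event, up to probability $o(1)$.

Finally, consider the event $\{\tau_1\le u\theta-3s\}$. We may assume that its
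probability is bounded below. Given this event, the law at time $u\theta-3s$ is
translation invariant. By Proposition \ref{inv}, w.o.p.\ every $b$-square has been
filled at level $0$ by time $u\theta-2s$, and at level $1$ by time $u\theta-s$. Each of
them contains a $+1$ from then on. By Lemma \ref{quiet}(b), $\sigma_{u\theta}(x)=1$ with
conditional probability $1-o(1)$. \qed

\begin{thebibliography}{99}

\bibitem{al} M. Aizenman, J. L. Lebowitz: Metastability effects in bootstrap
percolation. J. Phys. A 21 (1988).

\bibitem{bgmrs} B. Bollob\'as, S. Griffiths, R. Morris, L. Rolla, P. Smith: Nucleation
and growth in two dimensions. arXiv:1508.06267.

\bibitem{bh} A. Bovier, F. den Hollander: Metastability: a potential-theoretic approach.
Springer, 2015.

\bibitem{bhs} A. Bovier, F. den Hollander, C. Spitoni: Homogeneous nucleation for Glauber
and Kawasaki dynamics in large volumes at low temperatures. Ann. Probab. 38 (2010).

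\bibitem{cm} R. Cerf, F. Manzo: Nucleation and growth for the Ising model in $d$
dimensions at very low temperatures. Ann. Probab. 41 (2013).

\bibitem{cn} E. N. M. Cirillo, F. R. Nardi: Relaxation height in energy landscapes: an
application to multiple metastable states. J. Stat. Phys. 150 (2013).

\bibitem{cns} E. N. M. Cirillo, F. R. Nardi, C. Spitoni: Sum of exit times in a series of
two metastable states. Eur. Phys. J. Special Topics 226 (2017).

\bibitem{co} E. N. M. Cirillo, E. Olivieri: Metastability and nucleation for the
Blume--Capel model. Different mechanisms of transition. J. Stat. Phys. 83 (1996).

\bibitem{ds} P. Dehghanpour, R. H. Schonmann: Metropolis dynamics relaxation via
nucleation and growth. Comm. Math. Phys. 188 (1997).

\bibitem{dn} E. De Santis, C. M. Newman: Convergence in energy-lowering (disordered)
stochastic spin systems. arXiv:math/0203234.

\bibitem{ve} A. C. D. van Enter: Proof of Straley's argument for bootstrap percolation.
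J. Stat. Phys. 48 (1987).

\bibitem{ffg} R. Fern\'andez, P. A. Ferrari, N. L. Garcia: Loss network representation of
Peierls contours. Ann. Probab. 29 (2001).

\bibitem{ho} R. Holley: Free energy in a Markovian model of a lattice spin system. Comm.
Math. Phys. 23 (1971).

\bibitem{ll} C. Landim, P. Lemire: Metastability of the two-dimensional Blume--Capel model
with zero chemical potential and small magnetic field. J. Stat. Phys. 164 (2016).

\bibitem{llm} C. Landim, P. Lemire, M. Mourragui: Metastability of the two-dimensional
Blume--Capel model with zero chemical potential and small magnetic field on a large torus.
arXiv:1806.07631.

\bibitem{lp} D. A. Levin, Y. Peres: Markov chains and mixing times, 2nd ed. AMS, 2017.

\bibitem{mo} F. Manzo, E. Olivieri: Dynamical Blume--Capel model: competing metastable
states at infinite volume. J. Stat. Phys. 104 (2001).

\bibitem{mpr} A. Mielke, M. A. Peletier, D. R. M. Renger: On the relation between gradient
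flows and the large-deviation principle, with applications to Markov chains and diffusion.
Potential Anal. 41 (2014).

\bibitem{nns} S. Nanda, C. M. Newman, D. L. Stein: Dynamics of Ising spin systems at zero
temperature. In: On Dobrushin's way. AMS, 2000.

\bibitem{ns} E. J. Neves, R. H. Schonmann: Critical droplets and metastability for a Glauber
dynamics at very low temperatures. Comm. Math. Phys. 137 (1991).

\end{thebibliography}

\end{document}
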